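\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{example}{Example}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\newcommand{\M}{\mathcal M}
\newcommand{\K}{\mathcal K}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\renewcommand{\P}{\mathbb P}

\title{Cognitive Diagnosis with an Unknown $Q$-Matrix:\\ Exact Recovery from Logarithmically Many Subjects\\ without Pure Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Joint maximum likelihood and nonparametric classification in cognitive diagnosis minimize criteria of the same form. Their existing theory either takes the $Q$-matrix as given, or requires single-attribute items and a sample containing all $2^K$ attribute profiles. We remove these requirements for monotone items with separated response probabilities. Suppose that each of $J$ items requires a bounded number of attributes, each attribute is required by a large enough constant number of items, and every pattern on a few attributes is well represented. Then a constrained joint estimator recovers $K$ and every entry of $Q$ from $O(\log J)$ subjects, with no further condition on $Q$. We characterize the $Q$-matrices for which the profiles are also recoverable, and show that misclassification decays exponentially in the number of items per attribute. Lower bounds show that both orders are optimal. Lastly, we treat models with tied probabilities, such as the DINA, and give a polynomial-time algorithm for tests with repeated $q$-vectors.
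\end{abstract}

\section{Introduction}

Cognitive diagnosis models (CDMs) explain the binary responses of $N$ subjects to $J$ items by $K$ binary attributes, such as skills or disorders. The $Q$-matrix (Tatsuoka, 1983) records which attributes each item requires. Subjects can be classified by fitting a parametric model, such as the DINA (Junker and Sijtsma, 2001), DINO (Templin and Henson, 2006) or GDINA model (de la Torre, 2011). They can also be classified by the nonparametric method of Chiu and Douglas (2013), or by its general version GNPC (Chiu, Sun and Bian, 2018), which was designed for small samples.

Ma, de la Torre and Xu (2023) showed that these nonparametric methods and joint maximum likelihood belong to one family of loss minimizers. They proved consistency given the $Q$-matrix and a calibration sample, and posed the case of an unknown $Q$-matrix as an open problem. Cui, Liu and Xu (2025) removed the calibration sample for GNPC and posed the same problem again. To our knowledge, the strongest guarantee for joint estimation with unknown $Q$ is that of Gu and Xu (2023). It needs a growing number of single-attribute items for every attribute, and it needs all $2^K$ profiles to occur in the sample. Liu, Xu and Gu (2026) rely on this guarantee in work with up to $K=30$ attributes, where the second condition calls for more than $10^9$ subjects.

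Two basic questions are therefore open. How many subjects does it take to learn the $Q$-matrix, and which test designs allow it? We answer both for monotone items that require a bounded number of attributes and have separated response probabilities. The number of subjects is of order $\log J$, and every design works once each attribute is required by a large enough constant number of items. The number of attributes need not be known and may exceed $N$, and the attributes may be dependent. The profiles are recoverable as well, except under one explicit configuration of $Q$ in which this is impossible.

Section 2 reviews the models and the existing theory. Section 3 defines the estimators, Section 4 states the results, and Section 5 discusses their limitations. All proofs are in the Appendix.

\section{Models and Existing Theory}

\subsection{Models}

Subject $i\in[N]$ has a profile $\alpha_i\in\{0,1\}^K$. These profiles are the rows of a fixed unknown matrix $A$. Item $j\in[J]$ has a response function $\theta_j:\{0,1\}^K\to[0,1]$, and the responses $x_{ij}$ are independent Bernoulli variables with means
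\[
P_{ij}=\theta_j(\alpha_i).
\]
Let $\K_j$ be the set of coordinates on which $\theta_j$ depends, and let $\J_k=\{j:k\in\K_j\}$. Item $j$ \emph{requires} the attributes in $\K_j$, and $q_{jk}=1$ exactly when $k\in\K_j$. An item is \emph{pure} if it requires one attribute.

We call the distinct values of $\theta_j$ its \emph{levels}. Item $j$ \emph{resolves} attribute $k$ if $\theta_j(\alpha)=\theta_j(\alpha')$ implies $\alpha_k=\alpha'_k$.

\begin{example}[GDINA]
Here $\theta_j$ is a free function of the pattern on $\K_j$. If different patterns have different probabilities, the item resolves every attribute that it requires. This holds for almost all parameter values, and it is assumed for multi-parameter models by Gu and Xu (2023) and Cui et al.\ (2025).
\end{example}

\begin{example}[DINA and DINO]
Here $\theta_j$ has two levels, according to whether all, or at least one, of the attributes in $\K_j$ are present. Only pure items resolve an attribute.
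\end{example}

\subsection{Existing Theory}

In Gu and Xu (2023), $K$ is given, and for multi-parameter models so is the number of attributes required by each item. Under the two conditions mentioned in Section 1, the fractions of incorrect rows of $\hat Q$ and $\hat A$ tend to zero as $N,J\to\infty$. For fixed $K$ their rate is about $J^{-1/2}$. They allow the gaps between levels to shrink with $J$, which we do not. Lyu and Gu (2025) obtain exponential error rates for unrestricted latent class models. Their analysis needs many subjects in each class, and it does not recover attributes or $Q$.

A second line of work holds $K$ fixed and asks whether the response distribution determines $Q$. Most results assume pure items (Liu, Xu and Ying, 2013; Xu and Shang, 2018; Gu, 2025). Lin and Xu (2026) characterize identifiability without pure items for Boolean models of the DINA and DINO type. For general discrete latent variables, Kivva et al.\ (2021) use an oracle for mixture models, and Lee and Gu (2025) use two triangular blocks in $Q$. Neither of the last two papers assumes monotonicity, and both need restrictions on equal or nested columns. These results do not address the sample size needed when $K$ grows.

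\section{Joint Estimation with an Unknown $Q$-Matrix}

Fix an integer $d\ge1$. For $\delta,\rho\in(0,1/2)$ and an integer $m\ge 1$, let $\M(\delta,\rho,m)$ be the class of models $(A,\theta)$, with any number $K\geq1$ of attributes, that satisfy three constraints.

\begin{enumerate}
\item[(M1)] \emph{Items.} Each $\theta_j$ is nondecreasing and depends on at most $d$ attributes. Its levels lie in $[\delta,1-\delta]$ and differ from one another by at least $\delta$.
\item[(M2)] \emph{Design.} Every attribute is resolved by at least $m$ items. In addition, one of the following two cases, chosen in advance, holds.

\emph{Separated case:} every item resolves all the attributes that it requires.

\emph{Complete case:} every attribute has a pure item.
\item[(M3)] \emph{Subjects.} Every pattern on every set of at most $s$ attributes occurs in at least $\rho N$ rows of $A$. Here $s=2d$ in the separated case and $s=d(d+1)$ in the complete case.
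\end{enumerate}

In the separated case, (M2) asks of $Q$ only that its column sums be at least $m$. The complete case allows ties between levels, and so covers DINA and DINO items and their mixtures with other items. Constraint (M3) concerns only $s$ attributes at a time. It can hold with $N$ of order $\log K$, when nearly all of the $2^K$ profiles are absent.

Given a loss $\ell$, the \emph{joint estimator} is any solution of
\begin{equation}\label{eq-est}
(\hat A,\hat\mu)\in\underset{(A',\mu)\in\M(\delta,\rho,m)}{\arg\min}\ L(A',\mu),
\qquad L(A',\mu)=\sum_{i=1}^N\sum_{j=1}^J\ell\big(x_{ij},\mu_j(\alpha_i')\big).
\end{equation}
The estimates $\hat K$ and $\hat Q$ are read from $\hat\mu$. A minimizer exists for continuous $\ell$, because each candidate has at most $dJ/m$ attributes and the constraints are closed. The criterion is that of Ma et al.\ (2023) without the term for class proportions. Squared loss gives a version of GNPC with free centroids, and cross-entropy gives joint maximum likelihood.

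Problem \eqref{eq-est} is combinatorial. The following alternative runs in polynomial time. It has a small tuning constant $\xi>0$, and $x_j$ denotes the $j$th column of responses.

\medskip
\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item For each pair $j\ne l$, project $x_l$ onto the convex hull of $\{x_r:r\ne j,l\}$. Round the entries to the nearest multiple of $\delta/2$, and call the result $y^{j,l}$.
\item For each $j$, consider all vectors with entries $f(y_i^{j,l_1},\dots,y_i^{j,l_d})$, where $l_1,\dots,l_d\neq j$ and $f$ is a table of multiples of $\xi$ in $[0,1]$. Keep those whose distinct values differ by at least $\delta$ and each occur at least $\rho N$ times. Let $y_j$ be the one closest to $x_j$ in Euclidean distance.
\item Replace each entry of $y_j$ by its rank among the distinct values of $y_j$, and apply the procedure of Lemma \ref{lem-rec} below. This gives $\hat Q$ and provisional profiles. For each pattern on the attributes of item $j$, let $\hat\mu_j$ be the most frequent value of $y_j$ among subjects with that provisional pattern.
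\item For each $k$, take the lexicographically first set of $m$ items that share a $q$-vector and resolve $k$ under $\hat\mu$. For each subject, minimize the loss on these items over the patterns of their attributes, and report coordinate $k$ as $\hat\alpha_{ik}$.
\end{enumerate}

Step 1 adapts convex aggregation (Juditsky and Nemirovski, 2000) to the idea of averaging similar columns (Zhang, Levina and Zhu, 2017).

\section{Analysis of the Estimators}

We make two assumptions.

\begin{assumption}\label{as-true}
The true model $(A,\theta)$ belongs to $\M(2\delta,2\rho,m)$.
\end{assumption}

\begin{assumption}\label{as-loss}
For $x\in\{0,1\}$, the function $\ell(x,\cdot)$ is $\Lambda$-Lipschitz on $[\delta,1-\delta]$, where $\Lambda\ge1$. The expected loss $\bar\ell(p,\mu)=p\,\ell(1,\mu)+(1-p)\,\ell(0,\mu)$ satisfies
\[
\bar\ell(p,\mu)-\bar\ell(p,p)\ge(\mu-p)^2\qquad\text{for all }p,\mu\in[\delta,1-\delta].
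\]
\end{assumption}

Assumption \ref{as-true} says that the tuning constants are lower bounds with some slack. Assumption \ref{as-loss} holds for squared loss and for cross-entropy.

Let $m_k$ be the number of items that resolve attribute $k$ in the true model, let $n_k=|\J_k|$, and put $\kappa=\min_k m_k/n_k$. In the separated case $\kappa=1$. Throughout, $C$ and $c$ are positive constants that depend only on $d,\delta,\rho,\Lambda$ and may change from line to line.

\begin{theorem}\label{thm-Q}
Suppose Assumptions \ref{as-true} and \ref{as-loss} hold, and that
\begin{equation}\label{eq-size}
\kappa m\ge C\qquad\text{and}\qquad \kappa N\ge C\log J .
\end{equation}
With probability at least $1-e^{-cN}$, every solution of \eqref{eq-est} has $\hat K=K$ and $\hat Q=Q$ up to the order of the columns.
\end{theorem}

In the separated case, Theorem \ref{thm-Q} applies to every $Q$-matrix with row sums at most $d$ and column sums at least $C$. It may have no pure item, no repeated row, and nested or identical columns. Compared with Gu and Xu (2023), the requirement $N\ge2^K$ is replaced by $N\ge C\log J$, and recovery is exact. The test length need not grow either. For fixed $J$ the joint estimator is consistent for $Q$, although it cannot classify all subjects correctly.

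The theorem also covers random profiles. Let them be drawn independently from any distribution that gives each pattern on at most $s$ attributes probability at least $3\rho$. Then (M3) holds with $2\rho$, except with probability at most $(2K+1)^se^{-2\rho^2N}$. Letting $N\to\infty$ shows that, among such models with $\kappa m\geq C$, the distribution of one response vector determines $K$ and $Q$.

The proof rests on two lemmas. Put $\eta=\rho/(4s)$ and let $0<\epsilon\le\delta^2/(4\Lambda)$. A vector $y\in[0,1]^N$ is \emph{accurate for item $j$} if
\begin{itemize}
\item its distinct values differ by at least $\delta$ and each occurs at least $\rho N$ times, and
\item $|y_i-P_{ij}|\le\epsilon$ for all but at most $\eta N$ subjects.
\end{itemize}

\begin{lemma}\label{lem-main}
Suppose the conditions of Theorem \ref{thm-Q} hold, with $C$ and $c$ depending also on $\epsilon$. There is an event $\E$ of probability at least $1-e^{-cN}$ on which, for every solution of \eqref{eq-est} and every $j$, the vector $(\hat\mu_j(\hat\alpha_i))_{i\le N}$ is accurate for item $j$.
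\end{lemma}

Lemma \ref{lem-main} is the main step. A standard bound on the total fitting error shows only that most items are fitted well, whereas $Q$ may hinge on a single item. We show instead that a fit with even one inaccurate item can be repaired locally so that its loss decreases. The possible repairs are counted as in the argument of Peierls (1936) for the Ising model.

Recovering the profiles needs one more condition:
\begin{equation}\label{eq-twin}
\text{there are no three distinct attributes with }\ \J_{k_1}=\J_{k_2}\subseteq\J_{k_3}.
\end{equation}
It holds whenever the columns of $Q$ are distinct, and hence always in the complete case.

\begin{lemma}\label{lem-rec}
There is a deterministic polynomial-time procedure with the following property. Take any model in $\M(\delta,\rho,1)$, and let $z_{ij}$ be the rank of $\theta_j(\alpha_i)$ among the levels of $\theta_j$. Given any matrix $z'$ that differs from $z$ in at most $\eta N$ entries of each column, the procedure returns $Q$ up to the order of the columns.

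If \eqref{eq-twin} holds, it also returns an item $j(k)$ and a binary function $\psi_k$ for each column $k$. For a suitable ordering of the attributes of the model, the returned matrix equals $Q$ and $\alpha_{ik}=\psi_k(z_{i,j(k)})$ for all $i,k$.
\end{lemma}

The provisional profiles in Algorithm 1 are $\psi_k(z'_{i,j(k)})$. In the separated case the procedure uses an inclusion--exclusion count, in the spirit of Kivva et al.\ (2021).

\begin{theorem}\label{thm-A}
Suppose the conditions of Theorem \ref{thm-Q} and condition \eqref{eq-twin} hold. There is an event $\E$ of probability at least $1-e^{-cN}$ on which the estimated attributes can be ordered so that $\hat Q=Q$, and the following statements hold for this ordering.
\begin{enumerate}
\item[(a)] $\P(\E,\ \hat\alpha_{ik}\ne\alpha_{ik})\le e^{-cm_k}$ for all $i,k$. In particular, $\hat A=A$ with probability at least $1-e^{-cN}-NKe^{-cm}$.
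\item[(b)] With probability at least $1-e^{-cN}-J^{-2}$,
\[
\max_{j,\alpha}|\hat\mu_j(\alpha)-\theta_j(\alpha)|\le C\Big(\sqrt{(\log J)/N}+e^{-cm}\Big).
\]
\item[(c)] Let $\ell$ be cross-entropy, let $\gamma\in(0,1)$, and allow the constants to depend on $\gamma$. For all $i$ and $\alpha\ne\alpha_i$,
\[
\P(\E,\ \hat\alpha_i=\alpha)\le\exp\{-(1-\gamma)I(\alpha_i,\alpha)\},
\]
where $I(\alpha_i,\alpha)$ is the Chernoff information between the response distributions of the two profiles.
\end{enumerate}
\end{theorem}

Part (a) replaces the polynomial rates of Gu and Xu (2023) and Cui et al.\ (2025) by an exponential rate. Up to the factor $1-\gamma$, the exponent in part (c) is the one obtained when $Q$ and all item parameters are known, the setting of Liu, Ying and Zhang (2015).

The next theorem shows that the orders of $N$ and $m$, and condition \eqref{eq-twin}, cannot be improved.

\begin{theorem}\label{thm-lower}
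Let $\delta\le2^{-d-2}$ and $\rho\le2^{-s-3}$. All models below belong to $\M(2\delta,2\rho,m)$, have $\kappa=1$, and fall in the separated case.
\begin{enumerate}
\item[(a)] Let $N$ be a multiple of $4$ and $J\ge4m$. For every estimator, even one given $A$, there is a model under which it recovers $Q$ up to column order with probability at most $\exp(-3^{-N}J/2)$.
\item[(b)] Let $J=mK$ and let $N\ge C\log J$ be even. For every estimator, even one given $Q$ and $\theta$, there is a model under which the expected fraction of incorrect entries of $\hat A$ is at least $4^{-m}/2$. There is also one under which $\P(\hat A=A)\le\exp(-4^{-m}NK/2)$.
\item[(c)] Let $Q$ have row sums at most $d$ and column sums at least $m$, and suppose it violates \eqref{eq-twin}. Let $N$ be a multiple of $2^K$. There are two models with this $Q$-matrix and the same distribution of responses, such that one column of the second profile matrix differs from every column of the first in at least $N/4$ rows.
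\end{enumerate}
\end{theorem}

Thus, in the separated case, exact recovery of $Q$ takes a number of subjects of order $\log J$. Exact recovery of all profiles takes a number of items per attribute of order $\log(NK)$. Condition \eqref{eq-twin} is necessary and sufficient for the profiles to be recoverable for all admissible item parameters.

Finally, the same orders are attained in polynomial time when $q$-vectors are repeated.

\begin{theorem}\label{thm-alg}
Suppose Assumptions \ref{as-true} and \ref{as-loss} hold, and every attribute is resolved by $m$ items that share a $q$-vector. There is a choice of $\xi$, depending only on $d,\delta,\rho,\Lambda$, with the following property. If $m\ge C$ and $N\ge C\log J$, then Algorithm 1 runs in time polynomial in $N$ and $J$, and returns $Q$ up to column order on an event $\E$ of probability at least $1-e^{-cN}$. If \eqref{eq-twin} holds, then after reordering, $\P(\E,\ \hat\alpha_{ik}\ne\alpha_{ik})\le e^{-cm}$ for all $i,k$.
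\end{theorem}

Theorem \ref{thm-alg} does not involve $\kappa$, and the shared $q$-vectors need not be pure. For the DINA and DINO models, its repetition condition follows from (M2). By the pigeonhole principle, it also holds for any design in which each attribute is resolved by $K^{d-1}m$ items.

\section{Discussion}

The results show that the joint criterion behind parametric and nonparametric classification can learn the $Q$-matrix itself. What it needs from the sample is variety on a few attributes at a time, and this is why logarithmically many subjects suffice.

Several limitations remain. Our constants are not optimized and grow with $d$, $1/\delta$ and $1/\rho$. The theorems therefore describe orders of magnitude and do not certify a particular classroom test. Algorithm 1 establishes tractability, and we have not studied it numerically. We do not know whether polynomial time is possible for all designs covered by Theorem \ref{thm-Q}.

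Two classes of models are not covered. Strict attribute hierarchies violate (M3), because they exclude some patterns altogether. Designs that have tied levels and also lack pure items fall outside both cases of (M2). The criteria of Lin and Xu (2026) suggest a route to the latter.

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Chiu, C.-Y. and Douglas, J. (2013). A nonparametric approach to cognitive diagnosis by proximity to ideal response patterns. \emph{J. Classification} 30, 225--250.

Chiu, C.-Y., Sun, Y. and Bian, Y. (2018). Cognitive diagnosis for small educational programs: The general nonparametric classification method. \emph{Psychometrika} 83, 355--375.

Cui, C., Liu, Y. and Xu, G. (2025). Consistency theory of general nonparametric classification methods in cognitive diagnosis. \emph{Psychometrika} 90, 1136--1152.

de la Torre, J. (2011). The generalized DINA model framework. \emph{Psychometrika} 76, 179--199.

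Gu, Y. (2025). Unfolding tensors to identify the graph in discrete latent bipartite graphical models. arXiv:2501.10897.

Gu, Y. and Xu, G. (2023). A joint MLE approach to large-scale structured latent attribute analysis. \emph{J. Amer. Statist. Assoc.} 118, 746--760.

Hoeffding, W. (1963). Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.} 58, 13--30.

Juditsky, A. and Nemirovski, A. (2000). Functional aggregation for nonparametric regression. \emph{Ann. Statist.} 28, 681--712.

Junker, B. W. and Sijtsma, K. (2001). Cognitive assessment models with few assumptions, and connections with nonparametric item response theory. \emph{Appl. Psychol. Meas.} 25, 258--272.

Kivva, B., Rajendran, G., Ravikumar, P. and Aragam, B. (2021). Learning latent causal graphs via mixture oracles. arXiv:2106.15563.

Kozlov, M. K., Tarasov, S. P. and Khachiyan, L. G. (1980). The polynomial solvability of convex quadratic programming. \emph{USSR Comput. Math. Math. Phys.} 20(5), 223--228.

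Lee, S. and Gu, Y. (2025). On theoretical identifiability of discrete latent causal graphical models. arXiv:2505.18410.

Lin, M. and Xu, G. (2026). Characterizing identifiability in Boolean factor models. arXiv:2610.02682.

Liu, J., Xu, G. and Ying, Z. (2013). Theory of self-learning $Q$-matrix. \emph{Bernoulli} 19, 1790--1817.

Liu, J., Xu, Z. and Gu, Y. (2026). Scalable text-embedding-informed cognitive diagnosis of large language models. arXiv:2603.14676.

Liu, J., Ying, Z. and Zhang, S. (2015). A rate function approach to computerized adaptive testing for cognitive diagnosis. \emph{Psychometrika} 80, 468--490.

Lyu, Z. and Gu, Y. (2025). Spectral clustering with likelihood refinement for high-dimensional latent class recovery. arXiv:2506.07167.

Ma, C., de la Torre, J. and Xu, G. (2023). Bridging parametric and nonparametric methods in cognitive diagnosis. \emph{Psychometrika} 88, 51--75.

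Peierls, R. (1936). On Ising's model of ferromagnetism. \emph{Proc. Cambridge Philos. Soc.} 32, 477--481.

Tatsuoka, K. K. (1983). Rule space: An approach for dealing with misconceptions based on item response theory. \emph{J. Educ. Meas.} 20, 345--354.

Templin, J. L. and Henson, R. A. (2006). Measurement of psychological disorders using cognitive diagnosis models. \emph{Psychol. Methods} 11, 287--305.

Xu, G. and Shang, Z. (2018). Identifying latent structures in restricted latent class models. \emph{J. Amer. Statist. Assoc.} 113, 1284--1295.

Zhang, Y., Levina, E. and Zhu, J. (2017). Estimating network edge probabilities by neighbourhood smoothing. \emph{Biometrika} 104, 771--783.
\endgroup

\appendix
\section{Appendix}

\subsection{Preliminary Facts}

We use Hoeffding's (1963) inequality in the following form. If $Z$ is a sum of independent variables that lie in intervals of lengths $b_i$, then each tail of $Z-\mathbb EZ$ beyond $t$ has probability at most $\exp(-2t^2/\sum_i b_i^2)$. Note also that $K\le dJ$ and $\kappa\ge1/J$.

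\begin{fact}\label{f-match}
If $y$ is accurate for item $j$, there is an increasing bijection $g_j$ from the levels of $\theta_j$ onto the values of $y$ with $|g_j(v)-v|\le\epsilon$. Moreover, $|y_i-P_{ij}|\le\epsilon$ if and only if $y_i=g_j(P_{ij})$.
\end{fact}

\begin{proof}
Each level of $\theta_j$ and each value of $y$ occurs for more than $\eta N$ subjects. Hence each is within $\epsilon$ of a member of the other set. Both sets have gaps larger than $2\epsilon$, so this matching is unique and increasing.
\end{proof}

\begin{fact}\label{f-hoef}
Fix a set $R$ of cells $(i,j)$ and numbers $u_{ij}\in[\delta,1-\delta]$, and put
\[
Z=\sum_{(i,j)\in R}\{\ell(x_{ij},u_{ij})-\ell(x_{ij},P_{ij})\},\qquad V=\sum_{(i,j)\in R}(u_{ij}-P_{ij})^2 .
\]
Then $\P(Z\le V/2)\le\exp\{-V/(8\Lambda^2)\}$.
\end{fact}

\begin{proof}
By Assumption \ref{as-loss}, $\mathbb EZ\ge V$, and each term lies in an interval of length $2\Lambda|u_{ij}-P_{ij}|$. Apply Hoeffding's inequality.
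\end{proof}

Call two pairs $(i,k)$ and $(i,k')$ \emph{adjacent} if some item requires both $k$ and $k'$ in the true model. Pairs with different subjects are never adjacent.

\begin{fact}\label{f-count}
Fix a set $\Sigma$ of pairs and numbers $0<t\le n$. Consider the sets $D$ of pairs such that every connected component of $D$ meets $\Sigma$, $|D|\le t$, and $|\Sigma|+d\sum_{(i,k)\in D}n_k\le n$. There are at most $(en/t)^t$ such sets.
\end{fact}

\begin{proof}
Place $\Sigma$ in a queue, in a fixed order, and ask of each queued pair whether it lies in $D$. After a positive answer for $(i,k)$, append those of its at most $dn_k$ neighbors that have not yet been queued. The answers determine $D$. Padded with zeros, they form a binary string of length $\lfloor n\rfloor$ with at most $t$ ones. The number of such strings is at most $(n/t)^t(1+t/n)^n\le(en/t)^t$.
\end{proof}

\subsection{Proof of Lemma \ref{lem-main}}

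Let $\hat M=(\hat A,\hat\mu)$ be any member of $\M(\delta,\rho,m)$, and put $\hat P_{ij}=\hat\mu_j(\hat\alpha_i)$. A cell $(i,j)$ is \emph{wrong} if $|\hat P_{ij}-P_{ij}|>\epsilon$. An item is \emph{bad} if it has more than $\eta N$ wrong cells, and \emph{good} otherwise. By (M1) and (M3), the fitted column of a good item is accurate, so Fact \ref{f-match} provides a map $g_j$.

Suppose the set $B$ of bad items is nonempty. Steps 1 and 2 attach to $\hat M$ a pair $(R,u)$, without using the data. Step 3 shows that $Z\le V/2$ for this pair if $\hat M$ minimizes $L$. Step 4 is a union bound over the possible pairs. The words ``requires'' and ``resolves'' refer to the true model unless $\hat M$ is named.

\medskip\noindent\textbf{Step 1: expressing the good items in the true attributes.}
Call attribute $k$ \emph{sound} if at least half of the $m_k$ items that resolve it are good. Let $U$ consist of $B$ and all items that require an unsound attribute. If $k$ is unsound, then $n_k\le m_k/\kappa$ is at most $2/\kappa$ times the number of bad items that resolve $k$. Each item resolves at most $d$ attributes, so
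\begin{equation}\label{eq-U}
|U|\le3d|B|/\kappa .
\end{equation}

If a good item $j$ resolves $k$, the level $g_j^{-1}(\hat P_{ij})$ determines a value of attribute $k$. Call it the \emph{reading} of $(i,k)$ from $j$. It is a function of at most $d$ coordinates of $\hat\alpha_i$, and it equals $\alpha_{ik}$ unless $(i,j)$ is wrong.

Any two good items $j,j'$ that resolve $k$ give the same reading for every subject $i$. Indeed, the two readings depend on at most $2d\le s$ coordinates of $\hat\alpha_i$. By (M3) for $\hat M$, at least $\rho N>2\eta N$ subjects agree with $i$ on these coordinates. One of them has no wrong cell in column $j$ or $j'$. The two readings agree for that subject, and hence for $i$.

For sound $k$, let $\tilde\alpha_{ik}$ be this common reading. For unsound $k$, put $\tilde\alpha_{ik}=\alpha_{ik}$. Call $(i,k)$ an \emph{error} if $\tilde\alpha_{ik}\ne\alpha_{ik}$. We have two properties.
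\begin{enumerate}
\item[(E1)] If $(i,k)$ is an error, then $(i,j)$ is wrong for each of the at least $m_k/2$ good items $j$ that resolve $k$. In particular, each attribute has at most $\eta N$ errors.
\item[(E2)] If $j\notin U$, then $\hat P_{ij}=g_j(\theta_j(\tilde\alpha_i))$ for all $i$.
\end{enumerate}
Property (E1) follows from the agreement of the readings. In the separated case so does (E2), because item $j$ itself gives a reading of each attribute in $\K_j$.

For (E2) in the complete case, choose a good resolving item for each $k\in\K_j$. Both sides of the identity depend on at most $d+d^2=s$ coordinates of $\hat\alpha_i$. At least $\rho N>(d+1)\eta N$ subjects agree with $i$ on these coordinates. One of them has no wrong cell in column $j$ or in the chosen columns. The identity holds for that subject, and hence for $i$.

\medskip\noindent\textbf{Step 2: the region to be repaired.}
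Consider an attribute $r$ of $\hat M$ that is required in $\hat M$ by an item of $U$. If some item $w\notin U$ resolves $r$ in $\hat M$, choose one such item as a \emph{witness} for $r$. By (E2), $\hat\alpha_{ir}$ is then a Boolean function of $(\tilde\alpha_{ik})_{k\in\K_w}$, the same function for all $i$. Otherwise call $r$ \emph{free}. A free attribute is resolved in $\hat M$ by at least $m$ items of $U$, so there are at most $d|U|/m$ free attributes. Let $U'$ consist of $U$ and the witnesses. Then $|U'|\le(d+1)|U|$.

Let $\Sigma=\{(i,k):k\in\K_j\text{ for some }j\in U'\}$. Let $D$ be the union of those connected components of the set of errors that meet $\Sigma$. Call a cell $(i,j)$ \emph{covered} if $j\in U'$, or if $(i,k)\in D$ for some $k\in\K_j$. For a covered cell, every error $(i,k)$ with $k\in\K_j$ lies in $D$. The values of $\tilde\alpha_i$ on $\K_j$ are then determined by $A$ and $D$.

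Let $W$ be the set of wrong covered cells with $j\notin U$. By (E2) and Fact \ref{f-match}, these are the covered cells with $j\notin U$ and $\theta_j(\tilde\alpha_i)\ne\theta_j(\alpha_i)$. Put
\[
R=([N]\times U)\cup W,\qquad \zeta=\frac{\eta\kappa\epsilon^2}{48d\Lambda}.
\]
For $j\in U$, let $u_{ij}$ be $\hat P_{ij}$ rounded to a fixed grid in $[\delta,1-\delta]$ that has mesh at most $\zeta$ and at most $2+1/\zeta$ points. For $(i,j)\in W$, let $u_{ij}=\theta_j(\tilde\alpha_i)$. Define $Z$ and $V$ as in Fact \ref{f-hoef}.

Let $T$ be the number of wrong cells in $R$. Each of them has $|u_{ij}-P_{ij}|\ge\epsilon/2$, and those in $W$ have $|u_{ij}-P_{ij}|\ge2\delta$. Together with \eqref{eq-U}, this gives
\begin{equation}\label{eq-V}
V\ge\epsilon^2T/4,\qquad V\ge4\delta^2|W|,\qquad T\ge\eta N|B|\ge\frac{\eta\kappa N|U|}{3d}.
\end{equation}
By (E1), each $(i,k)\in D$ gives at least $m_k/2$ wrong covered cells. These lie in $R$, and each is counted at most $d$ times. Hence $\sum_{(i,k)\in D}m_k\le2dT$. It follows that, for a constant $C_1$ depending only on $d,\rho,\epsilon$,
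\begin{equation}\label{eq-sizes}
V\ge\frac N{C_1},\qquad N|U'|\le\frac{C_1V}{\kappa},\qquad |D|\le\frac{C_1V}{m},\qquad \sum_{(i,k)\in D}n_k\le\frac{C_1V}{\kappa}.
\end{equation}

\medskip\noindent\textbf{Step 3: the repair.}
Let $A^*$ be the matrix $(\tilde\alpha_{ik})$ with the errors in $D$ corrected. Put $\mu_j^*=\theta_j$ for $j\in U$, and $\mu_j^*=g_j\circ\theta_j$ for $j\notin U$.

Each $\mu_j^*$ has the same order and ties as $\theta_j$, and its levels are those of $\theta_j$ or of $\hat\mu_j$. So (M1) and (M2) hold. By (E1), each column of $A^*$ differs from that of $A$ in at most $\eta N$ rows. So (M3) holds, since $2\rho-s\eta\ge\rho$. Thus $(A^*,\mu^*)\in\M(\delta,\rho,m)$.

The fitted probability of this model at $(i,j)$ equals
\begin{itemize}
\item $P_{ij}$ if $j\in U$;
\item $g_j(P_{ij})$ if $j\notin U$ and the cell is covered;
\item $\hat P_{ij}$ otherwise, by (E2).
\end{itemize}
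It therefore agrees with $\hat P_{ij}$ outside $R$. If $\hat M$ minimizes $L$, we obtain
\[
\sum_{j\in U}\sum_{i=1}^N\{\ell(x_{ij},\hat P_{ij})-\ell(x_{ij},P_{ij})\}
+\sum_{(i,j)\in W}\{\ell(x_{ij},g_j(u_{ij}))-\ell(x_{ij},g_j(P_{ij}))\}\le0 .
\]
By the Lipschitz property, \eqref{eq-V}, and the choices of $\zeta$ and $\epsilon$,
\[
Z\le\Lambda\zeta N|U|+2\Lambda\epsilon|W|\le V/4+V/8\le V/2 .
\]

\medskip\noindent\textbf{Step 4: counting.}
For an integer $v\ge1$, let $\mathcal R_v$ be the collection of pairs $(R,u)$ with $v-1<V\le v$ that arise from some $\hat M$ with $B\neq\emptyset$. This collection is not random. Put $b=C_1v/(\kappa N)$, so that $|U'|\le b$. Given the true model, a member of $\mathcal R_v$ is determined by the following four pieces of information.
\begin{enumerate}
\item The sets $U\subseteq U'$. There are at most $(2J+1)^b$ choices.
\item The set $D$. By \eqref{eq-sizes}, Fact \ref{f-count} applies with $n=2dC_1v/\kappa$ and $t=C_1v/m$. There are at most $(2edm/\kappa)^{C_1v/m}$ choices.
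\item The columns of $\hat A$ for the free attributes. There are at most $2^{dNb/m}$ choices.
\item For each $j\in U$, the rounded table of $\hat\mu_j$ and a description of its at most $d$ attributes in $\hat M$. Each attribute is described by the index of a free column, or by a witness and a Boolean function of at most $d$ bits. Since $1/\zeta\le CJ$, there are at most $J^{Cb}$ choices in total.
\end{enumerate}
The first two pieces determine $W$ and the values of $u$ on $W$. They also determine $\tilde\alpha_i$ on $\K_w$ for every witness $w$ and every $i$. With the last two pieces, they determine $u$ on $[N]\times U$.

Since $1/\kappa\le m$, we conclude that
\[
\log|\mathcal R_v|\le Cv\Big\{\frac{\log J}{\kappa N}+\frac1{\kappa m}+\frac{\log(2edm^2)}{m}\Big\}\le\frac{v}{16\Lambda^2},
\]
provided the constant in \eqref{eq-size} is large enough. By Step 3, Fact \ref{f-hoef} and \eqref{eq-sizes}, the probability that some minimizer has a bad item is at most
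\[
\sum_{v\ge N/C_1}\exp\Big\{\frac v{16\Lambda^2}-\frac{v-1}{8\Lambda^2}\Big\}\le e^{-cN}.
\]
Let $\E$ be the complementary event. \qed

\subsection{Proof of Lemma \ref{lem-rec}}

Regard the rank of each item as a function on $\{0,1\}^K$. Consider any two items in the separated case, or any $d+1$ items in the complete case. Together they require at most $s$ attributes. By (M3), a tuple of ranks that is attained at some $\alpha\in\{0,1\}^K$ occurs in at least $3\rho N/4$ rows of $z'$. Any other tuple occurs in at most $\rho N/4$ rows. Thresholding at $\rho N/2$ thus reveals exactly which tuples are attainable. We can therefore decide any functional relation among the ranks of that many items.

\medskip\noindent\textbf{Complete case.}
Let $\mathcal U$ be the set of distinct Boolean functions on $\{0,1\}^K$ that indicate the upper level of a two-level item. They are nondecreasing, and they include every coordinate $\alpha_k$. We claim that a member of $\mathcal U$ is a coordinate if and only if it is not a nondecreasing function of at most $d$ other members.

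A member that is not a coordinate is a nondecreasing function of at most $d$ coordinates. Conversely, suppose $\alpha_k$ is a nondecreasing function of $u_1,\dots,u_t\in\mathcal U$. Let $e_k$ be the $k$th unit vector. Since $\alpha_k$ is $1$ at $e_k$ and $0$ at $\mathbf 1-e_k$, some $u_r$ has $u_r(e_k)=1$ and $u_r(\mathbf 1-e_k)=0$. By monotonicity, $u_r=\alpha_k$. This proves the claim.

We thus find all coordinates, each as a function of the rank of one item. Then $\K_j$ is the smallest set of coordinates that determines the rank of item $j$.

\medskip\noindent\textbf{Separated case.}
A \emph{feature} is a function on $\{0,1\}^K$ obtained by applying a Boolean function to the rank of one item. There are at most $2^{2^d}J$ features, and we can decide which of them coincide. For a feature $u$ we can also compute the nonempty set $F(u)$ of items whose rank determines $u$. Let $\mathcal F$ be the family of these sets.

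The rank of item $j$ is an injective function of the pattern on $\K_j$. Hence $j\in F(u)$ if and only if $u$ depends only on coordinates in $\K_j$. In particular, each $\J_k=F(\alpha_k)$ belongs to $\mathcal F$. For $F\in\mathcal F$, put
\[
S(F)=\bigcap_{j\in F}\K_j=\{k:\J_k\supseteq F\},\qquad \nu(F)=|\{k:\J_k=F\}| .
\]
The features with $F(u)\supseteq F$ are exactly the Boolean functions of the coordinates in $S(F)$. Their number is $2^{2^{|S(F)|}}$, so counting them gives $|S(F)|$. The identity
\[
|S(F)|=\sum_{F'\in\mathcal F,\ F'\supseteq F}\nu(F')
\]
then gives $\nu$ recursively, from larger sets to smaller ones. These are the multiplicities of the columns of $Q$.

Now assume \eqref{eq-twin}. Go through the sets $F$ with $\nu(F)>0$ in order of decreasing size, and fix $j\in F$. The features with $F(u)\supseteq F$ split the ranks of item $j$ into groups, one for each pattern on $S(F)$. Label each group by its smallest rank, which is attained when all attributes outside $S(F)$ are zero. The label is strictly increasing in the pattern for the coordinatewise order.

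If $\nu(F)=1$, then $S(F)$ consists of one new attribute $k$ and attributes already found. The groups that agree on the latter come in pairs. In each pair, the group with the larger label has $\alpha_k=1$.

If $\nu(F)\ge2$, then \eqref{eq-twin} forces $|S(F)|=2$. The groups with the smallest and largest labels are $(0,0)$ and $(1,1)$. Assigning $(1,0)$ and $(0,1)$ to the other two groups only fixes the order of two identical columns of $Q$.

In both situations the new attributes are obtained as functions of the rank of item $j$. For fixed $d$, all steps take polynomial time. \qed

\subsection{Proof of Theorem \ref{thm-Q}}

Take $\epsilon=\delta^2/(4\Lambda)$ and work on the event $\E$ of Lemma \ref{lem-main}. Let $z'$ be the rank matrix of the fitted model. By Fact \ref{f-match}, it differs from the true rank matrix in at most $\eta N$ entries of each column. Lemma \ref{lem-rec} therefore applies to the input $z'$ for both the fitted model and the true model. Its output equals both $\hat Q$ and $Q$, up to column order. \qed

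\subsection{Proof of Theorem \ref{thm-A}}

We continue on $\E$. Condition \eqref{eq-twin} holds for both models. After reordering, Lemma \ref{lem-rec} gives $\hat Q=Q$, $\hat\alpha_{ik}=\psi_k(z'_{i,j(k)})$ and $\alpha_{ik}=\psi_k(z_{i,j(k)})$. So each column of $\hat A$ has at most $\eta N$ incorrect entries.

Since $2\rho>(d+1)\eta$, every pattern on $\K_j$ is held by a subject who is correctly classified on $\K_j$ and whose cell in column $j$ is not wrong. Therefore
\begin{equation}\label{eq-g}
\hat\mu_j=g_j\circ\theta_j\qquad\text{for all }j .
\end{equation}
Moreover, $\hat A$ satisfies (M3) with $2\rho-s\eta=7\rho/4$ in place of $\rho$. It remains admissible when any one row is changed, because $N\ge C$. Hence $\hat\alpha_i$ minimizes $\sum_j\ell(x_{ij},\hat\mu_j(\alpha))$ over all $\alpha\in\{0,1\}^K$.

\medskip\noindent\emph{Part (a).}
For a set $\Delta$ of attributes, let $\alpha_i^\Delta$ be $\alpha_i$ with the coordinates in $\Delta$ flipped. Let $H$ be the set of items with $\theta_j(\alpha_i^\Delta)\ne\theta_j(\alpha_i)$, and let $h=|H|$. Define $Z_\Delta$ and $V_\Delta$ as in Fact \ref{f-hoef}, with $R=\{i\}\times H$ and $u_{ij}=\theta_j(\alpha_i^\Delta)$. Then $V_\Delta\ge4\delta^2h$. Let $G_{ik}$ be the event that $Z_\Delta\le V_\Delta/2$ for some connected set $\Delta$ containing $k$. This event depends only on the responses of subject $i$.

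Suppose $\E$ holds and $\hat\alpha_{ik}\ne\alpha_{ik}$. Take $\Delta$ to be the component of $k$ among the misclassified attributes of subject $i$. An item that requires an attribute of $\Delta$ requires no misclassified attribute outside $\Delta$. Correcting $\Delta$ cannot reduce the loss, so \eqref{eq-g} gives $Z_\Delta\le2\Lambda\epsilon h\le V_\Delta/2$. Thus $G_{ik}$ occurs.

Every item that resolves an attribute of $\Delta$ lies in $H$. Hence $h\ge m_k$ and $\sum_{k'\in\Delta}m_{k'}\le dh$. Apply Fact \ref{f-count} with $\Sigma=\{(i,k)\}$, $n=2d^2h/\kappa$ and $t=dh/m$. It shows that at most $(2edm^2)^{dh/m}$ connected sets containing $k$ have a given value of $h$. By Fact \ref{f-hoef}, for $m\ge C$,
\[
\P(G_{ik})\le\sum_{h\ge m_k}(2edm^2)^{dh/m}\exp\{-\delta^2h/(2\Lambda^2)\}\le e^{-cm_k}.
\]
A union bound over $i$ and $k$ gives the second statement.

\medskip\noindent\emph{Part (b).}
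Put $\omega=\sqrt{(\log J)/N}+e^{-cm}$. The events $G_{ik}$ are independent across $i$. By Hoeffding's inequality, the following two statements hold with probability at least $1-J^{-2}$.
\begin{itemize}
\item For every $k$, at most $C\omega N$ of the events $G_{ik}$ occur.
\item For every item $j$ and level $v$, the mean of $x_{ij}$ over $\{i:\theta_j(\alpha_i)=v\}$ is within $C\omega$ of $v$.
\end{itemize}
The set in the second statement has at least $2\rho N$ members. So on $\E$, the mean of $x_{ij}$ over $\{i:\theta_j(\hat\alpha_i)=v\}$ is also within $C\omega$ of $v$. This bound is at most $\delta/2$ if the constant in \eqref{eq-size} is large enough.

Replacing each level $g_j(v)$ by the corresponding mean therefore gives an admissible model. By Assumption \ref{as-loss}, the mean is the unique minimizer of the loss over its group of subjects. Hence $g_j(v)$ equals that mean.

\medskip\noindent\emph{Part (c).}
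Take $\epsilon=\gamma\delta^2/(4\Lambda)$ in Lemma \ref{lem-main}. Let $p_\alpha$ be the distribution of the responses of a subject with profile $\alpha$, and let $h$ be the number of items with $\theta_j(\alpha)\ne\theta_j(\alpha_i)$. If $\E$ holds and $\hat\alpha_i=\alpha$, then \eqref{eq-g} shows that $\log(p_\alpha/p_{\alpha_i})\ge-2\Lambda\epsilon h$ at the responses of subject $i$.

By definition, $e^{-I(\alpha_i,\alpha)}=\min_{0\le\lambda\le1}\sum_xp_\alpha(x)^\lambda p_{\alpha_i}(x)^{1-\lambda}$. Markov's inequality with the minimizing $\lambda$ bounds the probability of this event by $\exp\{-I(\alpha_i,\alpha)+2\Lambda\epsilon h\}$. Taking $\lambda=1/2$ gives
\[
I(\alpha_i,\alpha)\ge\tfrac12\sum_j\{\theta_j(\alpha)-\theta_j(\alpha_i)\}^2\ge2\delta^2h .
\]
Hence $2\Lambda\epsilon h\le\gamma I(\alpha_i,\alpha)$. \qed

\subsection{Proof of Theorem \ref{thm-lower}}

In parts (a) and (b), all items are pure with levels $1/4$ and $3/4$. We bound the average performance under a prior supported on the class.

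\medskip\noindent\emph{Part (a).}
Let $K=2$, with each profile held by $N/4$ subjects. Assign the first $m$ items to attribute 1 and the next $m$ to attribute 2. Assign each of the remaining items, of which there are at least $J/2$, by a fair coin. The assignments are independent under the posterior. Each has a likelihood ratio between $3^{-N/2}$ and $3^{N/2}$, so either choice has posterior probability at most $1-3^{-N}$. The matrix $Q$, even up to column order, determines all the assignments. So the probability of success is at most $(1-3^{-N})^{J/2}$.

\medskip\noindent\emph{Part (b).}
Let $Q$ consist of $m$ identity matrices. Fix the first $N/2$ rows of $A$ so that each pattern on at most $s$ attributes occurs at least $2\rho N$ times among them. Such rows exist by Hoeffding's inequality, because uniformly random rows give expected counts of at least $4\rho N$ and $N\ge C\log J$.

Fill the other $NK/2$ entries with fair coins. They are independent under the posterior. Either value of each entry has posterior probability at least $1/(1+3^m)\ge4^{-m}$. Both statements follow.

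\medskip\noindent\emph{Part (c).}
Let $k_1,k_2,k_3$ violate \eqref{eq-twin}, and let $A$ contain every profile equally often. Give the attributes of each item the weights $1,2,4,\dots$, with the largest weight on $k_3$ whenever the item requires it. Let $\theta_j(\alpha)$ equal $1/4$ plus $2^{-d-1}$ times the total weight of the attributes present in $\alpha$.

Let $\phi$ be the involution of $\{0,1\}^K$ that exchanges coordinates $k_1$ and $k_2$ when $\alpha_{k_3}=1$, and does nothing otherwise. Put $\alpha_i'=\phi(\alpha_i)$ and $\theta_j'=\theta_j\circ\phi$. Then $\theta_j'(\alpha_i')=\theta_j(\alpha_i)$, so the responses have the same distribution.

Items that do not require $k_1$ and $k_2$ are unchanged. Every other item requires all three attributes, so $\theta_j'$ is again an injective function of the pattern on $\K_j$, with the same levels. It is increasing for each fixed value of $\alpha_{k_3}$. It is also increasing in $\alpha_{k_3}$, whose weight exceeds the sum of the others. The matrix $A'$ contains every profile equally often, so both models are admissible.

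Column $k_1$ of $A'$ differs from columns $k_1$ and $k_2$ of $A$ in $N/4$ rows each, and from every other column in $N/2$ rows. \qed

\subsection{Proof of Theorem \ref{thm-alg}}

Take $\epsilon=\delta^2/(4\Lambda)$, and let $\xi$ be a small constant with $1/\xi$ an integer. Write $\langle y,y'\rangle=N^{-1}\sum_iy_iy_i'$, with norm $\|\cdot\|$. Let $P_j$ be the $j$th column of $P$, and put $w_j=x_j-P_j$. If $y$ is closest to $x_j$ in a set $\mathcal Y$ that contains $y^\circ$, then expanding the squares gives
\begin{equation}\label{eq-ls}
\|y-P_j\|^2\le\|y^\circ-P_j\|^2+4\sup_{y'\in\mathcal Y}|\langle w_j,y'\rangle| .
\end{equation}
For any $y'\in[0,1]^N$ independent of $w_j$, Hoeffding's inequality gives
\begin{equation}\label{eq-inner}
\P(|\langle w_j,y'\rangle|>\xi^2)\le2e^{-2\xi^4N}.
\end{equation}

\medskip\noindent\emph{Step 1 of the algorithm.}
Fix $k$, and consider $m$ items that share a $q$-vector and resolve $k$. Their tables lie in a unit cube of dimension at most $2^d$. For $m\ge C$, the pigeonhole principle gives at least $\xi^{-2}+2$ of them whose tables differ entrywise by at most $\xi$.

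Given $j$, fix one of these items $l=l(k,j)\ne j$. Let $y^\circ$ be the average of the columns $x_r$ over the others, omitting $j$. The squared norm of the corresponding average of the $w_r$ is a mean of $N$ independent variables in $[0,1]$, each with expectation at most $\xi^2$. It is at most $2\xi^2$ except with probability $e^{-2\xi^4N}$. In that case $\|y^\circ-P_l\|^2\le6\xi^2$.

The supremum in \eqref{eq-ls} over a convex hull is attained at a vertex, and the vertices here are independent of $w_l$. Outside the exceptional events in \eqref{eq-inner}, the projection is therefore within squared distance $10\xi^2$ of $P_l$. Its entries are within $\delta/2$ of $P_{il}$ for all but $40\xi^2N/\delta^2$ subjects. For these entries, the level of $\theta_l$ nearest to $y_i^{j,l}$ is $P_{il}$, which determines $\alpha_{ik}$.

\medskip\noindent\emph{Step 2 of the algorithm.}
Read each $k\in\K_j$ from $y^{j,l(k,j)}$ in this way, apply $\theta_j$, and round to the nearest multiple of $\xi$. The resulting vector equals the rounded $P_j$ for all but $40d\xi^2N/\delta^2$ subjects. For small $\xi$ it is among the vectors kept in Step 2.

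There are at most $CJ^d$ candidate vectors, and they are computed without column $j$. Thus \eqref{eq-ls} and \eqref{eq-inner} give
\[
\|y_j-P_j\|^2\le(5+40d/\delta^2)\xi^2\le\epsilon^2\eta
\]
for small $\xi$. Hence $y_j$ is accurate for item $j$. Over all $j$ and $k$, the exceptional events have total probability at most $CJ^{d+2}e^{-2\xi^4N}\le e^{-cN}$. Let $\E$ be the complementary event.

\medskip\noindent\emph{Steps 3 and 4 of the algorithm.}
On $\E$, Fact \ref{f-match} and Lemma \ref{lem-rec} give $\hat Q=Q$ up to column order. Under \eqref{eq-twin}, the provisional profiles have at most $\eta N$ incorrect entries per attribute. Each provisional pattern on $\K_j$ is held by at least $(2\rho-d\eta)N$ subjects. At most $(d+1)\eta N$ of them are misclassified on $\K_j$ or have $y_{ij}\ne g_j(P_{ij})$, and this is a minority. So $\hat\mu_j=g_j\circ\theta_j$.

On $\E$, the set of items chosen for attribute $k$ in Step 4 is thus a fixed set. If $\hat\alpha_{ik}\ne\alpha_{ik}$, then some pattern with the incorrect $k$th coordinate has loss no larger than that of the true pattern on these items. All $m$ items have different levels at the two patterns. The corresponding quantities in Fact \ref{f-hoef} satisfy $V\ge4\delta^2m$ and $Z\le2\Lambda\epsilon m\le V/2$. A union bound over the patterns gives probability at most $2^d\exp\{-\delta^2m/(2\Lambda^2)\}\le e^{-cm}$.

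Finally, Step 1 consists of fewer than $J^2$ convex quadratic programs with rational data. Each can be solved exactly in polynomial time (Kozlov, Tarasov and Khachiyan, 1980). The other steps are enumerations of polynomial size for fixed $d,\delta,\xi$. \qed

\end{document}
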